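\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbf R}
\newcommand{\Sp}{\mathbf S^2}
\newcommand{\disk}{\mathbb D}

\begin{document}

\title[Mixed Steklov eigenvalues in genus zero]{A short proof of the isoperimetric inequality for mixed Steklov problems on surfaces of genus zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arias-Marco, Dryden, Gordon, Hassannezhad, Ray and Stanhope bounded the smaller of a Steklov--Neumann and a Steklov--Dirichlet eigenvalue on Lipschitz surfaces of genus zero. We give a shorter proof. Once bounded measurable metrics are allowed, every such surface can be doubled as it stands, so no approximation of the domain and no removal of corners is needed. In the simply connected case, a direct argument with conjugate harmonic functions bounds the product of the two eigenvalues.
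\end{abstract}

\maketitle

\section{Introduction}

Geometric bounds for Steklov eigenvalues have been studied since the work of Weinstock \cite{W}, and their counterparts for mixed problems since that of Hersch and Payne \cite{HP}. Let $\Om$ be a compact, connected, orientable surface with Lipschitz boundary. That is, $\Om$ is the closure of a domain in a smooth Riemannian surface, and $\pa\Om$ is locally a Lipschitz graph. Write $\pa\Om=\pa_S\Om\sqcup\pa_*\Om$, where each part is a nonempty finite union of nondegenerate arcs and circles. We consider
\[
\Delta f=0\ \text{ in }\Om,\qquad \pa_\nu f=\sigma f\ \text{ on }\pa_S\Om,
\]
with either the Neumann or the Dirichlet condition on $\pa_*\Om$. The eigenvalues are, respectively,
\[
0=\sigma_0^N<\sigma_1^N\le\cdots\qquad\text{and}\qquad 0<\sigma_0^D\le\sigma_1^D\le\cdots .
\]
Let $L$ be the length of $\pa_S\Om$, and put
\[
s_k(\Om)=\min\{\sigma_k^N(\Om),\sigma_{k-1}^D(\Om)\},\qquad k\ge1.
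\]

\subsection{Bounds for mixed eigenvalue problems}
For the unmixed problem, with eigenvalues $0=\sigma_0<\sigma_1\le\cdots$, let $\Sigma_j(0,b)$ be the supremum of $\sigma_jL$ over smooth surfaces of genus zero with $b$ boundary components. Hersch, Payne and Schiffer \cite{HPS} proved that $\Sigma_j(0,1)\le2\pi j$, and Girouard and Polterovich \cite{GP} showed that this is sharp. For arbitrary $b$ one has
\begin{equation}\label{unmixed}
\Sigma_j(0,b)<8\pi j,
\end{equation}
and $8\pi j$ is approached as $b\to\infty$; see \cite{Kok,KS,GL,GKL} and Section~\ref{sec:unmixed}.

The purpose of this paper is to reprove Theorem A of Arias-Marco, Dryden, Gordon, Hassannezhad, Ray and Stanhope \cite{A}, including its more complete form \cite[Theorem 3.2]{A}. Their results on rotational symmetry and on asymptotics are separate and are not discussed here.

\begin{thmA}
Let $\Om$ have genus zero and $b$ boundary components. Suppose that $\pa_*\Om$ lies in one component, and that this component contains $m\ge0$ arcs of $\pa_S\Om$. Let $k\ge1$.
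\begin{enumerate}
\item[(i)] We have
\begin{equation}\label{main}
s_k(\Om)L\le\tfrac12\,\Sigma_{2k-1}\bigl(0,2(b-1)+m\bigr).
\end{equation}
Equality is possible only if $\sigma_k^N(\Om)=\sigma_{k-1}^D(\Om)$.
\item[(ii)] We have $s_k(\Om)L<4(2k-1)\pi$. The constant is sharp, and $b\to\infty$ along any sequence of surfaces approaching it.
\item[(iii)] If $b=m=1$, then $s_k(\Om)L\le(2k-1)\pi$. The constant is sharp, and for $k=1$ it is attained by the flat half disk.
\end{enumerate}
\end{thmA}

As in \cite{A}, one may allow a nonzero weight $0\le\rho\in L^\infty(\pa_S\Om)$, with $L=\int\rho\,ds$. The proofs below cover this case.

The idea of doubling $\Om$ across $\pa_*\Om$ comes from \cite{A}. There the double must again be a Lipschitz domain in a smooth Riemannian surface, and most of the proof goes into arranging this. The curve $\pa_*\Om$ is approximated by polygons, the angles at its endpoints are adjusted, and the corners are removed by singular conformal changes. The stability theorem of Bucur and Nahon \cite{BN} is then applied twice, once to the polygons and once to a uniform exhaustion by smooth domains. Related reductions to smooth boundary appear in \cite{KL,KLP}.

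We move the irregularity from the boundary into the metric. Surfaces with bounded measurable metrics can be doubled without any hypothesis. Their metrics can be smoothed on a fixed surface, where the only limiting argument needed is weak lower semicontinuity of the Dirichlet energy. The equality statement then follows by the perturbation used in \cite{A}. The inequality in (iii) needs neither doubling nor approximation: we run the argument of \cite{HPS} with sine functions.

Sections~\ref{sec:prelim} and~\ref{sec:bounds} contain the proof of the three inequalities and of the equality statement. Apart from standard facts, they use only \eqref{unmixed}, which is also an input in \cite{A}, and they use it only for (ii). Section~\ref{sec:sharp} gives the examples. Section~\ref{sec:unmixed} is a supplement. It derives \eqref{unmixed}, which is quoted in \cite{A}, from the sharp bound for Laplace eigenvalues on the sphere, and it proves the last assertion of (ii).

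\section{Preliminaries}\label{sec:prelim}

\subsection{Background}

\begin{defn}
A \emph{rough surface} is a smooth compact connected surface $M$ with boundary, together with a measurable metric $g$ and a nonzero measure $\mu=\rho\,ds_{g_0}$ on $\pa M$. Here $g_0$ is a smooth metric, $c^{-1}g_0\le g\le c\,g_0$ for some constant $c$, and $0\le\rho\in L^\infty(\pa M)$. We write
\[
E(f)=\int_M|df|_g^2\,dA_g,\qquad \|f\|^2=\int_{\pa M}f^2\,d\mu,\qquad L=\mu(\pa M).
\]
\end{defn}

The trace $H^1(M)\to L^2(\pa M)$ is compact, so the min--max values of $E(f)/\|f\|^2$ form a discrete spectrum $\sigma_0\le\sigma_1\le\cdots$. For a mixed problem we require $\mu(\pa_*M)=0$. The Neumann problem is then posed on $H^1(M)$, and the Dirichlet problem on the functions whose trace vanishes on $\pa_*M$. Orthogonality always refers to $L^2(\mu)$.

In each of these problems, a function $f$ orthogonal to the first $j$ eigenfunctions satisfies $E(f)\ge\sigma_j\|f\|^2$, with equality only if $f$ solves the eigenvalue equation. Conversely, if $E(f)\ge s\|f\|^2$ on a subspace of codimension at most $j$, then $\sigma_j\ge s$. The energy $E$ depends only on the conformal class of $g$.

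\subsection{Lipschitz boundary and gluing}

The first lemma is standard (cf.\ \cite{HMT}); we recall the construction.

\begin{lem}\label{flatten}
A surface $\Om$ with Lipschitz boundary is bi-Lipschitz homeomorphic to a smooth one. Transporting the metric and the boundary measure therefore turns $\Om$ into a rough surface with the same mixed spectra and the same $L$.
\end{lem}

\begin{proof}
Patch together the inward vertical fields of the graph charts to obtain a smooth vector field $Z$ transverse to $\pa\Om$. Its flow gives a bi-Lipschitz collar of $\pa\Om$, in which the flow time $\tau$ is a Lipschitz function with $Z\tau=1$. Mollifying gives a smooth $\tau'$, uniformly close to $\tau$, with $Z\tau'\ge\frac12$. The smooth curve $\{\tau'=0\}$ meets each flow line of the collar once, at a small time that is a Lipschitz function of the starting point. A piecewise linear reparametrization of the flow lines carries $\pa\Om$ onto this curve.
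\end{proof}

\begin{lem}\label{glue}
Glue two rough surfaces by a diffeomorphism along finitely many disjoint boundary arcs and circles, keeping their metrics and the measure on the remaining boundary. If this measure is nonzero, the result is a rough surface. Its $H^1$ functions are the pairs of $H^1$ functions whose traces agree on the seam.
\end{lem}

\begin{proof}
Collars provide a smooth structure away from the endpoints of the arcs. Near an endpoint, two half disks are glued along a radius and form a sector $-\pi\le\vartheta\le\pi$ with two distinct sides. Use $(r,\vartheta)\mapsto(r,\vartheta/2)$ as a chart onto a half disk. It is smooth for $r>0$ and bi-Lipschitz on each of the two pieces. The glued metric is thus comparable to a smooth one, and the boundary density remains bounded.
\end{proof}

\subsection{Extending eigenvalue bounds from smooth to rough surfaces}

\begin{lem}\label{smooth}
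Let $M$ be a rough surface, with $\pa_*M$ possibly empty. There are smooth metrics $g_n$ on $M$ whose length measures $\mu_n$ on $\pa M\setminus\pa_*M$ converge to $\mu$ in total variation, and such that
\[
\liminf_{n\to\infty}\sigma_j(M,g_n,\mu_n)\ge\sigma_j(M,g,\mu)
\]
for every $j$ and for either condition on $\pa_*M$. In particular, $\sigma_jL\le\Sigma_j(0,b)$ for every rough surface of genus zero with $b$ boundary components.
\end{lem}

\begin{proof}
By mollification, choose smooth metrics $h_n\to g$ a.e., uniformly comparable to $g_0$, and smooth positive uniformly bounded functions $\rho_n\to\rho$ a.e. Let $g_n$ be a metric conformal to $h_n$ with boundary length element $\rho_n\,ds_{g_0}$. Its energy $E_n$ is that of $h_n$.

Pass to a subsequence along which $\sigma_j(M,g_n,\mu_n)$ tends to its lower limit $s$, which we may assume finite. The first $j+1$ orthonormal eigenfunctions have bounded energy, so they are bounded in $H^1(M)$ by the Poincar\'e and trace inequalities. Along a further subsequence they converge weakly in $H^1(M)$ and strongly in $L^2(\pa M)$. The limits are orthonormal for $\mu$ and retain the Dirichlet condition, if one was imposed.

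Let $f$ be a combination of these limits with $\|f\|=1$, and let $f_n$ be the same combination of the eigenfunctions. Since the coefficients of $E_n$ converge boundedly a.e.,
\[
E(f)=\lim\bigl(2E_n(f_n,f)-E_n(f)\bigr)\le\liminf E_n(f_n)\le s.
\]
The min--max principle gives $\sigma_j(M,g,\mu)\le s$.
\end{proof}

\section{Eigenvalue upper bounds for mixed Steklov problems}\label{sec:bounds}

\subsection{Surfaces of genus zero}

\begin{proof}[Proof of \eqref{main}]
Regard $\Om$ as a rough surface by Lemma~\ref{flatten}, and glue two copies of it along $\pa_*\Om$. By Lemma~\ref{glue}, the double $\widetilde\Om$ is a rough surface, and its boundary has mass $2L$. Topologically it is a sphere with $2(b-1)$ disks removed and $m$ slits opened along the equator. It therefore has genus zero and $2(b-1)+m$ boundary components.

Splitting functions into even and odd parts shows that the spectrum of $\widetilde\Om$ is the union, with multiplicity, of the two mixed spectra of $\Om$. At most $k$ Neumann eigenvalues and at most $k-1$ Dirichlet eigenvalues are less than $s_k(\Om)$. Hence
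\begin{equation}\label{double}
s_k(\Om)\le\sigma_{2k-1}(\widetilde\Om).
\end{equation}
Lemma~\ref{smooth}, applied to $\widetilde\Om$, now gives \eqref{main}.
\end{proof}

The inequality in Theorem A(ii) follows at once from \eqref{main} and \eqref{unmixed}.

\begin{proof}[Proof of the equality statement]
Work in a graph chart centered on $\pa_*\Om$ and disjoint from $\pa_S\Om$. Let $\chi\ge0$ be a smooth cutoff that is positive at the center. For small $\epsilon$, the diffeomorphisms $(x,y)\mapsto(x,y\pm\epsilon\chi(x,y))$ produce Lipschitz domains $\Om^-\subsetneq\Om\subsetneq\Om^+$ with the same $\pa_S\Om$, $b$ and $m$. They change energies by a factor $1+O(\epsilon)$, so all eigenvalues are continuous at $\epsilon=0$. We also have the strict monotonicity of \cite{BKPS}:
\begin{equation}\label{mono}
\sigma_k^N(\Om^+)>\sigma_k^N(\Om),\qquad \sigma_{k-1}^D(\Om^-)>\sigma_{k-1}^D(\Om).
\end{equation}

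To see the first inequality, take a nonzero combination $f$ of the first $k+1$ eigenfunctions of $\Om^+$ that is orthogonal to the first $k$ of $\Om$. It is harmonic and nonconstant, so it has positive energy on $\Om^+\setminus\Om$. Thus
\[
\sigma_k^N(\Om)\|f\|^2\le E_\Om(f)<E_{\Om^+}(f)\le\sigma_k^N(\Om^+)\|f\|^2.
\]
For the second, take a nonzero combination of the first $k$ eigenfunctions of $\Om^-$ that is orthogonal to the first $k-1$ of $\Om$, and extend it by zero. If the inequality failed, this function would be an eigenfunction of $\Om$ vanishing on an open set, which is impossible for a nonzero harmonic function.

If $\sigma_k^N(\Om)\ne\sigma_{k-1}^D(\Om)$, then \eqref{mono} and continuity show that one of $\Om^\pm$ has larger $s_k$ than $\Om$ when $\epsilon$ is small. Since $\Om^\pm$ satisfy \eqref{main}, that inequality is strict for $\Om$.
\end{proof}

\subsection{The simply connected case}

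The next proposition implies the inequality in Theorem A(iii). Its proof is the method of \cite{HPS}, adapted to the mixed conditions.

\begin{prop}\label{product}
If $b=m=1$, then $\sigma_k^N\,\sigma_{k-1}^D\,L^2\le(2k-1)^2\pi^2$.
\end{prop}

\begin{proof}
For a point of $\pa_S\Om$, let $t\in[0,L]$ be the measure of the initial subarc ending there. Given
\[
\varphi(t)=\sum_{i=1}^{2k-1}a_i\sin\frac{\pi it}{L},
\]
let $w$ be a Lipschitz function on $\Om$ equal to $\varphi(t)$ on $\pa_S\Om$ and to $0$ on $\pa_*\Om$. Let $v\in H^1(\Om)$ be harmonic with the same trace. Let $u$ be its harmonic conjugate, normalized by $\int u\,d\mu=0$. Then $u\in H^1(\Om)$, $E(u)=E(v)$, and both functions depend linearly on $\varphi$.

Choose $\varphi\ne0$ so that $u$ is orthogonal to the first $k-1$ nonconstant Neumann eigenfunctions and $v$ to the first $k-1$ Dirichlet eigenfunctions. This is possible because there are only $2k-2$ conditions. Since $v-w\in H^1_0(\Om)$, Stokes' theorem gives
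\[
0<E(v)=\Bigl|\int_\Om du\wedge dw\Bigr|=\Bigl|\int_{\pa_S\Om}u\,\varphi'(t)\,d\mu\Bigr|\le\frac{(2k-1)\pi}{L}\,\|u\|\,\|v\|.
\]
On the other hand, $\sigma_k^N\sigma_{k-1}^D\|u\|^2\|v\|^2\le E(u)E(v)=E(v)^2$.
\end{proof}

On the unit half disk, with $\pa_*\Om$ the diameter, the eigenfunctions are $r^i\cos i\vartheta$ and $r^i\sin i\vartheta$. So $\sigma_1^N=\sigma_0^D=1$ and $L=\pi$, and equality holds for $k=1$.

\section{Sharpness}\label{sec:sharp}

By Lemma~\ref{smooth}, it is enough to find rough examples. We use chains, as in \cite{GP}, and perforations, as in \cite{GL,GKL}.

Suppose that $M_0$ carries a mixed problem with $s_1(M_0)\ge s$, and that $\sigma_1(M_i)\ge s$ for $1\le i\le k-1$. Form $M$ by gluing each $M_i$ to $M_{i-1}$ along a short arc of Steklov boundary. Then
\begin{equation}\label{chain}
s_k(M)\ge s.
\end{equation}
Indeed, $E(f)\ge s\|f\|^2$ whenever $f$ has mean zero for the original boundary measure of every piece. These are $k$ conditions, and in the Dirichlet problem the one on $M_0$ is unnecessary. As the arcs shrink, $L(M)$ tends to $\sum L(M_i)$.

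Taking a unit half disk and $k-1$ unit disks gives $s_k\ge1$ and $L\to(2k-1)\pi$. This proves sharpness in (iii). For (ii) we need a different first piece.

\begin{lem}\label{perforate}
There are weighted planar domains $\Om_\epsilon$, with $\pa_*\Om_\epsilon$ the outer boundary circle, such that $L\to4\pi$ and $\liminf_{\epsilon\to0}s_1(\Om_\epsilon)\ge1$.
\end{lem}

\begin{proof}
On the unit disk $\disk$ let $V=8(1+|x|^2)^{-2}$, so that $\int V=4\pi$. The first Dirichlet and first nonzero Neumann eigenvalues of the unit hemisphere equal $2$. By stereographic projection,
\begin{equation}\label{hemi}
E(f)\ge\int_\disk Vf^2\qquad\text{if $f\in H^1_0(\disk)$ or $\textstyle\int_\disk Vf=0$.}
\end{equation}
From each closed square $K\subset\disk$ of the grid of mesh $\epsilon$, remove the concentric disk $B_K$ of radius $\epsilon^2$. Give $\pa B_K$ a uniform weight of total mass $\int_KV$. This defines $\Om_\epsilon$ and $\mu_\epsilon$, and $L\to4\pi$.

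Suppose that $s_1(\Om_\epsilon)\le s<1$ along a sequence. Take corresponding normalized eigenfunctions $f_\epsilon$, all Neumann or all Dirichlet, and extend them harmonically into the holes. By scaling, the energy in $B_K$ is at most a fixed multiple of that in $2B_K\setminus B_K$, so the total energy remains bounded.

If $f_K$ is the mean of $f$ on $K$, the Poincar\'e inequality and integration along radii give
\[
\int_KV(f-f_K)^2+\int_{\pa B_K}(f-f_K)^2\,d\mu_\epsilon\le c\,\epsilon^2|\log\epsilon|\int_K|df|^2.
\]
Sum over $K$ and use $\mu_\epsilon(\pa B_K)=\int_KV$. It follows that $f_\epsilon$ is bounded in $H^1(\disk)$. It also follows that a weak limit $f$ satisfies $\int Vf^2=1$ and one of the two conditions in \eqref{hemi}. The total area of the holes tends to zero, so the gradients restricted to $\Om_\epsilon$ still converge weakly to $df$. Hence $E(f)\le s$, contradicting \eqref{hemi}.
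\end{proof}

Now apply \eqref{chain} with $M_0=\Om_\epsilon$ and $M_i=\widetilde\Om_\epsilon$, noting that $\sigma_1(\widetilde\Om_\epsilon)\ge s_1(\Om_\epsilon)$ by \eqref{double}. We obtain $\liminf s_k\ge1$ and $L\to4\pi+8\pi(k-1)=4(2k-1)\pi$, which proves sharpness in (ii). A chain of $j$ copies of $\widetilde\Om_\epsilon$ likewise recovers the sharpness of \eqref{unmixed}.

\section{The unmixed bound}\label{sec:unmixed}

The bound $\sigma_jL\le8\pi j$ is proved in \cite{GKL}. Strictness on each individual surface is due to Karpukhin and Stern \cite{KS} for $j\le2$ and to Vinokurov \cite{V} in general. Inequality \eqref{unmixed} asks for a gap that is uniform for fixed $b$, which \cite{GKL} provides for $j=1$. We did not find the uniform statement for all $j$ in these papers, so we include a proof. It rests on the following result.

\begin{thm}[Karpukhin, Nadirashvili, Penskoi, Polterovich {\cite[Theorem 1.1]{KNPP}}]\label{sphere}
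For every smooth metric of unit area on $\Sp$, the $j$th nonzero Laplace eigenvalue satisfies $\lambda_j\le8\pi j$.
\end{thm}

\begin{prop}\label{short}
Let $M_n$ be rough surfaces of genus zero with $\liminf\sigma_j(M_n)L(M_n)\ge8\pi j$, and let $C_n$ be any boundary component of $M_n$. Then $\mu(C_n)/L(M_n)\to0$.
\end{prop}

Choosing $C_n$ of largest mass gives \eqref{unmixed}. For $j=1$, a quantitative form of the proposition is in \cite{GKL}. Step 1 below is a separation argument of the kind used to characterize extremal metrics (see \cite{FS}), and the Cauchy--Schwarz argument in Step 2 follows \cite{KS2}.

\begin{proof}
By Lemma~\ref{smooth} we may assume that $M_n$ is smooth, and we scale so that $\sigma_j=1$. We suppress the index $n$. Filling the other holes and uniformizing, we embed $M$ conformally in a closed hemisphere of $\Sp$, with $C$ as the equator. Let $u_0,\dots,u_{j-1}$ be the first $j$ orthonormal eigenfunctions, and set
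\[
\ell_i(f)=\int_{\pa M}fu_i\,d\mu,\qquad H=\{f\in C^\infty(\Sp):\ell_0(f)=\dots=\ell_{j-1}(f)=0\}.
\]

\smallskip
\noindent\emph{Step 1. For every $A>8\pi j$ there is a map $\Phi\colon\Sp\to\R^N$, for some $N$, with components in $H$, such that $|\Phi|>1$ and $E_{\Sp}(\Phi)\le A$.}

The functions $|\Phi|^2$, with components of $\Phi$ in $H$ and energy at most $A$, form a convex subset of $C(\Sp)$. Suppose that this subset misses the open convex set $\{F>1\}$. The Hahn--Banach theorem then gives a probability measure $\nu$ with $A\int f^2d\nu\le E_{\Sp}(f)$ on $H$. Projecting onto $H$ along a fixed complement, we get
\[
\|f\|_{L^2(\nu)}\le\bigl(E_{\Sp}(f)/A\bigr)^{1/2}+c\sum_i|\ell_i(f)|\qquad\text{for all smooth }f.
\]
Apply this to $f\circ R$, where $f\in H$ and $R$ is a rotation. Rotations act strongly continuously on the dual of $H^1(\Sp)$, and $\|f\|_{H^1}^2\le cE_{\Sp}(f)$ on $H$. Hence $\ell_i(f\circ R)=o(1)E_{\Sp}(f)^{1/2}$ as $R\to I$, uniformly in $f\in H$.

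Now average $R_*\nu$ against a smooth probability density on $SO(3)$ supported near $I$, and mix in a small multiple of the area measure. The result is a smooth positive probability measure $\nu'$ with $A'\int f^2d\nu'\le E_{\Sp}(f)$ on $H$, for some $A'>8\pi j$. Since $H$ has codimension $j$, the conformal metric with area measure $\nu'$ contradicts Theorem~\ref{sphere}.

\smallskip
\noindent\emph{Step 2. The map $\Phi$ almost solves the eigenvalue equation.}

Take $A=8\pi j+1/n$, and write $r=|\Phi|$ and $Q(\Phi,\Psi)=E_M(\Phi,\Psi)-\int\Phi\cdot\Psi\,d\mu$. The form $Q$ is nonnegative on maps orthogonal to the $u_i$. In the identity
\[
E_{\Sp}(\Phi)-L=Q(\Phi,\Phi)+E_{\Sp\setminus M}(\Phi)+\int(r^2-1)\,d\mu,
\]
the left side is at most $o(1)$ and the three terms on the right are nonnegative. So each of them tends to zero, and $L\to8\pi j$.

Subtracting from $\Psi$ its projection onto the $u_i$ does not change $Q(\Phi,\Psi)$ and does not increase $E_M(\Psi)$. Cauchy--Schwarz therefore gives $Q(\Phi,\Psi)^2\le Q(\Phi,\Phi)E_M(\Psi)$, so
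\begin{equation}\label{almost}
Q(\Phi,\Psi)\to0\qquad\text{whenever $E_M(\Psi)$ stays bounded.}
\end{equation}
Put $\omega=\Phi/r$. For a scalar function $\eta$ we have
\begin{equation}\label{polar}
\langle d\Phi,d(\eta\omega)\rangle=\langle dr,d\eta\rangle+\eta r|d\omega|^2.
\end{equation}
The map $\Psi=(r-1)\omega$ has energy at most that of $\Phi$. Using it in \eqref{almost} and \eqref{polar} gives
\[
E_M(r)\le\int r(r-1)\,d\mu+o(1)\to0.
\]

\smallskip
\noindent\emph{Step 3. The component $C$ is short.}

Let $\Theta$ be $\Phi$ composed with reflection in the equator. Then $E_M(\Theta)\le E_{\Sp\setminus M}(\Phi)\to0$, and $X=\Phi-\Theta$ vanishes on $C$. Fix $t>0$ and let $P$ be the nearest point projection of $\R^N$ onto the ball of radius $t$ about $0$. Set
\[
G=\{|X|<t\}\cap M,\qquad \eta=(1-|X|/t)_+,\qquad \Psi=\eta\omega-P(X).
\]
The energy of $\Psi$ stays bounded. By \eqref{polar} and $E_M(r)\to0$,
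\[
E_M(\Phi,\eta\omega)\le\int_G|d\Phi|^2+o(1).
\]
Since $\langle dX,dP(X)\rangle\ge0$ a.e., and $P(X)=X$ on $G$,
\[
E_M(\Phi,P(X))=E_M(X,P(X))+o(1)\ge\int_G|d\Phi|^2+o(1).
\]
Thus $E_M(\Phi,\Psi)\le o(1)$. On the other hand, $\eta=1$ on $C$ and $|P|\le t$, so
\[
\int\Phi\cdot\Psi\,d\mu\ge\mu(C)-t\int r^2\,d\mu=\mu(C)-8\pi jt+o(1).
\]
By \eqref{almost}, $\limsup\mu(C)\le8\pi jt$. Finally let $t\to0$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem A]
It remains to prove the last assertion of (ii). Suppose that $s_k(\Om_n)L\to4(2k-1)\pi$ with $b$ bounded. By \eqref{double}, Proposition~\ref{short} applies to the doubles with $j=2k-1$. So the $b-1$ components contained in $\pa_S\Om_n$ together carry only a fraction $o(1)$ of $L$.

Discard their measure and fill them with disks. This does not decrease $\sigma_k^N$, and it leaves a rough disk of boundary mass $(1-o(1))L$. Lemma~\ref{smooth} and the bound $\Sigma_k(0,1)\le2\pi k$ of \cite{HPS} give $\limsup\sigma_k^N(\Om_n)L\le2\pi k<4(2k-1)\pi$, a contradiction.
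\end{proof}

\end{document}
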